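# Regular Families of Black Holes and Cosmologies in a Two-Dimensional Dilaton-Spectator Theory of Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chan and Mann showed that in the two-dimensional $R=T$ theory the couplings of a dilaton and a spectator can be chosen to produce any one static metric. In their black holes the mass is fixed by the couplings and the spectator diverges at every horizon. They left the questions of ghosts and stability open. We allow a general field-space metric and construct a single two-derivative action whose solutions include a whole prescribed $n$-parameter family of metrics, with any number of horizons. All parameters are integration constants, all fields are smooth across the horizons, and at most one ghost is needed. We determine exactly when the ghost can be avoided. For an asymptotically flat black hole with metric function $\lambda$ and surface gravity $\kappa$, the condition is $\lambda\lambda''-\frac12\lambda'^2+2\kappa^2\ge0$. It excludes inner and degenerate horizons for all matter obeying the null energy condition. We also derive geometric criteria for stability and for instability, and the ghost criterion for $FRW$ universes.

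## 1 Introduction

The $R=T$ theory [1] equates the curvature of a two-dimensional spacetime to the trace of the stress tensor, and arises as a $D\to2$ limit of general relativity [2]. We couple it minimally to scalar fields $\Phi^A$:

$$S=\int d^2x\sqrt{-g}\Big(\chi R+\tfrac12(\nabla\chi)^2-\tfrac12G_{AB}(\Phi)\nabla\Phi^A\!\cdot\!\nabla\Phi^B+V(\Phi)\Big).\tag{1}$$

Here $\chi$ is the auxiliary field of the gravitational sector. A negative eigenvalue of $G_{AB}$ is a ghost, and we call the action *ghost-free* if $G_{AB}$ is positive definite.

Several known models are special cases of (1). One scalar gives the Liouville black holes of [3] and the gravitating kinks of [4,5]. Two scalars $(\phi,\psi)$ with $G={\rm diag}(-4b,-2l(\phi))$ and $V=V(\phi)$ give the dilaton-spectator theory of Chan and Mann [6], whose Maxwell term can be absorbed into $V$. They prescribed a metric and solved for $l$ and $V$. Each of their actions is known to contain the chosen black hole for only one value of the mass. The spectator diverges at the horizons, and can turn into a ghost where $l$ changes sign.

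Later work on the inverse problem has followed three lines. First, dilaton gravities [7] and their Horndeski extensions [8] reproduce static families that depend invertibly on one mass parameter. These theories do not in general obey $R=T$, and further parameters remain couplings. Second, any one spacetime can be produced by identifying scalar fields with its coordinates [9]. The resulting models generally have ghosts, which are then frozen by Lagrange multipliers. We borrow the identification but use no multipliers. Third, couplings can be made into integration constants with top-form gauge fields [10], and a variable regularisation scale has been explored in [11]. The top-form device would free the mass in [6], but would leave the divergences and ghosts in place.

In this paper we remove both the mass restriction and the divergence, for families with any number of parameters, and give a necessary and sufficient condition for the absence of ghosts. The obstruction rests on the fact that a conserved two-dimensional stress tensor is fixed by its trace up to null fluxes [12]. The same fact underlies the divergence of quantum stress tensors at Cauchy horizons [13]. Energy conditions also limit the number of horizons in general relativity [14], but there the Reissner-Nordström solution is allowed. Here it is not.

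Section 2 contains the field equations and the general construction. Section 3 applies it to black holes, and shows when the divergence can be removed within the original action of [6]. Test particles and temperature are treated in section 4, stability in section 5 and cosmology in section 6. Units and the signature $(-+)$ are those of [6]. Smooth means $C^\infty$, and NEC denotes the null energy condition.

## 2 Field Equations

Variation of (1) gives

$$\nabla^2\chi=R,\qquad \Theta_{\mu\nu}=T_{\mu\nu},\tag{2}$$

$${\cal E}_A\equiv\nabla^\mu(G_{AB}\nabla_\mu\Phi^B)-\tfrac12\partial_AG_{BC}\nabla\Phi^B\!\cdot\!\nabla\Phi^C+\partial_AV=0,\tag{3}$$

where

$$\Theta_{\mu\nu}=\tfrac12\nabla_\mu\chi\nabla_\nu\chi-\tfrac14g_{\mu\nu}(\nabla\chi)^2+g_{\mu\nu}\nabla^2\chi-\nabla_\mu\nabla_\nu\chi,$$

$$T_{\mu\nu}=\tfrac12G_{AB}\big(\nabla_\mu\Phi^A\nabla_\nu\Phi^B-\tfrac12g_{\mu\nu}\nabla\Phi^A\!\cdot\!\nabla\Phi^B\big)+\tfrac12g_{\mu\nu}V.$$

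These tensors satisfy the identities

$$\nabla^\mu\Theta_{\mu\nu}=\tfrac12(\nabla^2\chi-R)\nabla_\nu\chi,\qquad 2\nabla^\mu T_{\mu\nu}={\cal E}_A\nabla_\nu\Phi^A.\tag{4}$$

Thus (2) implies the components of (3) that are tangent to the image of $\Phi$. Splitting into trace and traceless parts, (2) is equivalent to

$$\nabla^2\chi=R=V(\Phi),\qquad G_{AB}\,(k\!\cdot\!\nabla\Phi^A)(k\!\cdot\!\nabla\Phi^B)=2\Theta(k,k)\quad\text{for all null }k.\tag{5}$$

In null coordinates, $ds^2=\mp e^{2\rho}du\,dv$, the solutions of $\nabla^2\chi=R$ are $\chi=-2\rho+\alpha(u)+\beta(v)$. For these,

$$\Theta_{uu}=2\rho_{uu}-2\rho_u^2+j(u),\qquad j=\tfrac12\alpha'^2-\alpha'',\tag{6}$$

and similarly for $\Theta_{vv}$. Any conserved tensor with trace $R$ differs from $\Theta$ by a conserved traceless tensor. Its $uu$ component therefore has the form (6) for some function $j(u)$ [12].

Now let $g(m)$ be a smooth family of metrics on an open coordinate rectangle $\cal D$, possibly infinite, with coordinates $(x^0,x^1)$. The parameters $m=(m^1,\dots,m^n)$ range over a contractible open set $\cal P$. We say that an action *realises* the family if it has smooth solutions, depending smoothly on $m$, with these metrics. A necessary condition is that $\nabla^2\chi=R$ have a smooth solution $\chi(x,m)$. Suppose it does.

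Take the field space to be ${\cal D}\times{\cal P}$, with two dilatons $\phi^\mu$ and $n$ spectators $\psi^I$. The solutions will be

$$\phi^\mu=x^\mu,\qquad\psi^I=m^I.\tag{7}$$

Any function of $(x,m)$ is then a function on field space. Define

$$V=R,\qquad G_{\mu\nu}=2\Theta_{\mu\nu}+(\sigma-R)g_{\mu\nu},\tag{8a}$$

with a function $\sigma$ to be chosen below. Then (5) holds, and (4) gives ${\cal E}_\mu=0$. The spectator equations are

$$\nabla^\mu G_{I\mu}=\tfrac12g^{\mu\nu}\partial_IG_{\mu\nu}-\partial_IV .$$

They involve only the mixed components of $G$, which are still free. A solution is

$$G_{I\mu}=\frac{g_{\mu1}}{\sqrt{-g}}\int_{x^1_*}^{x^1}\sqrt{-g}\,\big(\tfrac12g^{\alpha\beta}\partial_IG_{\alpha\beta}-\partial_IV\big)\,dx^1,\tag{8b}$$

with $x^1_*$ fixed. The components $G_{IJ}$ drop out of the equations on (7). Writing $\hat G^{\mu\nu}$ for the inverse of the block $G_{\mu\nu}$, we set

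$$G_{IJ}=G_{I\mu}\hat G^{\mu\nu}G_{J\nu}+N\delta_{IJ},\tag{8c}$$

where $N$ is any smooth positive function. The signature of $G$ is then that of $G_{\mu\nu}$, together with $n$ plus signs.

It remains to choose $\sigma$. In a null frame with $g(k_+,k_-)=-1$, the block $G_{\mu\nu}$ has diagonal entries $2\Theta(k_\pm,k_\pm)$ and off-diagonal entry $-\sigma$. Let $\Delta$ be the product of the diagonal entries. The choice $\sigma=\sqrt{1+\Delta^2}$ makes the determinant negative everywhere, so there is exactly one ghost. If both diagonal entries are positive, the choice $\sigma=0$ makes $G$ positive definite.

It is enough that the diagonal entries be non-negative. The equation $\nabla^2\chi=R$ says that $e^\chi g$ is flat. Since $\cal D$ is simply connected, there are smooth functions $X^\pm(x,m)$ with

$$ds^2=-\Omega^{-2}dX^+dX^-,\qquad\Omega=e^{\chi/2},\qquad\Theta_{\pm\pm}=-2\Omega^{-1}\partial_\pm^2\Omega.\tag{9}$$

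Replace $\chi$ by $\chi-2\ln(\cosh X^+\cosh X^-)$. This is again a solution, and by (6) each $\Theta_{\pm\pm}$ has increased by $2$. Conversely, (5) shows that $\Theta_{\pm\pm}\ge0$ in any ghost-free solution. We have proved:

**(A)** *A family is realised by an action (1) if and only if $\nabla^2\chi=R$ has a smooth solution $\chi(x,m)$. In that case $n+2$ scalars suffice, with smooth couplings and one ghost. A ghost-free action exists if and only if $\chi$ can be chosen so that $\partial_+^2\Omega\le0$ and $\partial_-^2\Omega\le0$ in (9). Then $n+2$ scalars again suffice.*

No symmetry of the metrics has been assumed. The action does not contain $m$, and the spectators are unconstrained propagating fields.

## 3 Black Hole Solutions

We write a static metric in ingoing coordinates,

$$ds^2=-\lambda(x)\,dv^2+2\,dv\,dx,\qquad R=-\lambda'',\tag{10}$$

on the strip $v\in\mathbb R$, $x\in{\cal I}=(x_0,\infty)$, where $x_0\geq-\infty$. The strip crosses one branch of each horizon $\lambda=0$. Outgoing light rays are tangent to $L=\partial_v+\frac12\lambda\partial_x$.

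Between horizons put $z=\int dx/\lambda$ and $u=v-2z$, so that $ds^2=-\lambda\,du\,dv$. At fixed $v$ we have $\partial_u=-\frac12\lambda\partial_x$. By (6), every conserved tensor with trace $R$ obeys

$$\lambda^2T_{xx}=\lambda\lambda''-\tfrac12\lambda'^2+4j(u).\tag{11}$$

### (3.1) Any number of horizons

Let $\lambda(x,m)$ be smooth. We assume only that its zeros stay in a compact subset of $\cal I$ when $m$ stays in a compact subset of $\cal P$. The zeros may be degenerate, and may merge or disappear.

Since $\nabla^2\chi=\partial_x(2L\chi)$, it suffices to solve $2L\chi=-\lambda'$. Choose a smooth cutoff $\vartheta(x,m)$ that equals $1$ near the zeros and has compact support in $x$, locally uniformly in $m$. Let $X(v')$ be the position at advanced time $v'$ of the outgoing ray through $(v,x)$. Set

$$\chi=-\int_{x_*}^x(1-\vartheta)\frac{\lambda'}{\lambda}\,dx-\frac12\int_0^v(\vartheta\lambda')\big(X(v')\big)\,dv',\tag{12}$$

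where the second integrand is zero once the ray has left the strip. A ray can leave only by moving monotonically to an end of $\cal I$, near which $\vartheta$ vanishes. Both terms are therefore smooth in $(v,x,m)$. Applying $2L$ to them gives $-(1-\vartheta)\lambda'$ and $-\vartheta\lambda'$. Hence (A) applies:

**(B)** *Every such family is realised on the whole strip by one action with $n+2$ scalars and one ghost.*

For example, one action with four scalars contains $\lambda=1-2M/x+q^2/x^2$ for all $M,q>0$, including the extremal and naked cases.

### (3.2) Absence of ghosts

We call (10) *asymptotically flat* if $\lambda$ has a largest zero $x_h$, is positive beyond it, and satisfies $\int^\infty dx/\lambda=\infty$. This includes $\lambda\to1$ and $\lambda\sim x$. Define

$$\kappa=\tfrac12\lambda'(x_h),\qquad Q=\lambda\lambda''-\tfrac12\lambda'^2+2\kappa^2,\qquad P=\frac{2\kappa-\lambda'}{\lambda}.\tag{13}$$

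Then $Q(x_h)=0$, and differentiation gives

$$Q'=\lambda\lambda''',\qquad Q/\lambda^2=\tfrac12P^2-P'.\tag{14}$$

Suppose that $R=T$ holds for some smooth conserved stress tensor obeying the NEC. The matter need not be static or scalar.

Take $x$ and $\tilde x$ in the same region adjoining $x_h$. The outgoing ray through $(0,\tilde x)$ reaches $x$ at a finite value of $v$. Along it $\lambda^2T_{xx}-Q$ is constant, by (11). Since $\partial_x$ is null, $T_{xx}\ge0$, and so

$$Q(x)\ge Q(\tilde x)-\lambda(\tilde x)^2\,T_{xx}(0,\tilde x).$$

Letting $\tilde x\to x_h$ gives $Q(x)\ge0$ in each region adjoining $x_h$.

Next put $Y=\exp(-\frac12\int P\,dx)$. By (14), $Y''=QY/2\lambda^2$, so $Y$ is convex outside the horizon. There $Y^2\propto\lambda e^{-2\kappa z}$, and hence

$$\int^\infty\frac{dx}{Y^2}\propto\int^\infty e^{2\kappa z}dz=\infty .$$

If $Y'$ were positive anywhere, $Y$ would grow at least linearly and this integral would converge. Thus $P\ge0$, that is $\lambda'\le2\kappa$, outside the horizon. Since $\lambda$ is positive there, $\kappa>0$.

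The zero at $x_h$ is therefore simple, so $P$ and $Y$ continue smoothly through it. In the adjoining interior region $Y$ is still convex, so $P\ge0$ there too. As $\lambda<0$, this now means $\lambda'\ge2\kappa$. Hence $\lambda\le2\kappa(x-x_h)$, and $\lambda$ cannot return to zero. There is no inner horizon, and $Q\ge0$ on all of $\cal I$.

Conversely, suppose that $Q\ge0$ on $\cal I$ for every member of a family. The last two paragraphs show that each member has a single simple zero, which therefore depends smoothly on $m$. The function

$$\chi=\int_{x_h}^xP\,dx\tag{15}$$

is smooth and solves $\nabla^2\chi=R$. Off the horizon it equals $-\ln|\lambda|+\kappa(v-u)$ up to a constant, so (6) gives

$$\Theta_{xx}=Q/\lambda^2,\qquad\Theta(L,L)=Q/4.\tag{16}$$

Both are non-negative, so (A) supplies a ghost-free action. To summarize:

**(C)** *For a family of asymptotically flat black holes, the following are equivalent:*

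*(i) each member solves $R=T$ with some smooth conserved stress tensor obeying the NEC;*

*(ii) $Q\ge0$ on $\cal I$ for each member;*

*(iii) one ghost-free action realises the whole family.*

*When these hold, each member has exactly one horizon, and it is non-degenerate.*

In particular, the asymptotically flat double- and multiple-horizon metrics of [6] cannot be supported by any regular matter obeying the NEC. For them the single ghost in (B) is the minimum possible.

### (3.3) Static scalars

When $\kappa>0$, (14) shows that $Q/\lambda^2$ is smooth at the horizon. If it is strictly positive on $\cal I$, one dilaton is enough. Take $\phi=x$, $\psi^I=m^I$, the field $\chi$ of (15), and

$$V=-\lambda'',\qquad G_{\phi\phi}=\frac{2Q}{\lambda^2},\qquad G_{IJ}=\frac{G_{\phi I}G_{\phi J}}{G_{\phi\phi}}+N\delta_{IJ},\tag{17a}$$

$$G_{\phi I}=\frac1\lambda\int_{x_h}^x\big(\tfrac12\lambda\,\partial_IG_{\phi\phi}+\partial_I\lambda''\big)dx.\tag{17b}$$

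Equation (5) follows from (16), and the dilaton equation from (4). The spectator equations are $(\lambda G_{\phi I})'=\frac12\lambda\partial_IG_{\phi\phi}-\partial_IV$, which (17b) solves. The lower limit makes $G_{\phi I}$ smooth at the horizon. All fields are functions of $x$ alone, so they are smooth on the Kruskal extension as well.

(a) For the Schwarzschild family $\lambda=1-m/x$, one finds

$$G_{\phi\phi}=\frac1{\psi^2}+\frac2{\phi\psi}+\frac3{\phi^2},\qquad G_{\phi\psi}=-\frac{\phi}{\psi^3}-\frac1{\phi\psi}.$$

For a suitable $N$ this metric is flat. The theory then has two canonical scalars and the potential

$$V=2\exp\big(-\Phi^1-\sqrt2\,\Phi^2+e^{\Phi^2/\sqrt2}\big).\tag{18a}$$

For every $m>0$ it has the solution

$$\lambda=1-\frac mx,\qquad\Phi^1=\frac xm+\ln(mx),\qquad\Phi^2=\sqrt2\ln\frac xm,\qquad\chi=\frac xm+\ln\frac xm-1.\tag{18b}$$

Substitution gives $V=2m/x^3$ and $(\lambda\Phi^{A\prime})'=-\partial_AV$, as required.

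(b) Let $y=e^{-Kx}$ and $\lambda=(1-y)(1+cy)$, with $K>0$ and $c\geq0$. These are single-horizon members of the string-type class of [6,15]. Here

$$\frac{2Q}{\lambda^2}=K^2\,\frac{(1+c)^2+2c(c+3)y+4c^2y^2}{(1+cy)^2}>0 .$$

Three static scalars therefore realise the two-parameter family $c>0$ without ghosts.

### (3.4) The original action

We now return to $G={\rm diag}(\epsilon,w(\phi))$, with $\epsilon=-4b$ and $w=-2l$. As in [6] we take $\phi=\phi(x)$, but we let $\psi$ depend on $v$.

Suppose first that $\lambda$ has a single zero, with $\kappa>0$. Choose $\epsilon\ne0$ and $\phi'>0$ so that $U^2\equiv2Q/\lambda^2-\epsilon\phi'^2$ is positive. This is always possible with $\epsilon<0$, and is possible with $\epsilon>0$ if $Q/\lambda^2>0$. Following an idea from shift-symmetric gravity [16], we make $\psi$ linear in $v$:

$$w=e^{2\theta},\qquad2\sinh\theta=-\lambda U,\qquad\psi=v+\int e^{-\theta}U\,dx,\qquad V=-\lambda''.\tag{19}$$

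Then $w(1+\lambda\psi_x)=1$, which solves the spectator equation. Also $T_{xx}=Q/\lambda^2$ and $T(L,L)=Q/4+\frac12$. By (6), equation (5) holds for $\chi=\int P\,dx+(\sqrt{\kappa^2+1}-\kappa)v$. The dilaton equation follows from (4). Every field and coupling is smooth on the strip.

Suppose instead that $x_1<x_2$ are neighbouring zeros, and that $w$ and the fields are smooth across both. Between them, (11) gives

$$\lambda^2w\,\psi_x^2=B(x)+8j(u),\qquad B=2\lambda\lambda''-\lambda'^2-\epsilon\lambda^2\phi'^2.\tag{20}$$

Here $x$ and $u$ vary independently, and $B(x_i)=-\lambda'(x_i)^2$. Approaching $x_1$ and $x_2$ along $v=0$ shows that $8j$ tends to $\lambda'(x_1)^2$ at one end of the range of $u$, and to $\lambda'(x_2)^2$ at the other.

If $w$ vanishes between the horizons, (20) makes $j$ constant, so the two limits agree. If it does not, $B+8j$ never changes sign. Its limiting values include both $\lambda'(x_1)^2-\lambda'(x_2)^2$ and the negative of this number, so the limits again agree.

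**(D)** *In the original action the divergence can be avoided for any metric with a single non-degenerate horizon. It cannot be avoided if two neighbouring horizons have different values of $|\lambda'|$, whatever the time dependence of the spectator.*

The enlarged field space in (B) is therefore needed for a generic multiple-horizon metric.

## 4 Test Particles and Hawking Temperature

The infinite barriers and tidal forces found in [6] act on particles whose effective mass is a function of $\psi$ or $(\nabla\psi)^2$. In our solutions these quantities are smooth. The force and its gradient are thus finite across each horizon, provided the effective mass does not vanish. In the solutions (7) and (17) the spectators are constant, and such particles follow geodesics.

The temperature is $T_H=\kappa/2\pi$. In [6] the quasilocal mass is expressed through the constant $C$ in $\chi'=-(\lambda'+C)/\lambda$, and $C^2$ is a coupling in $l(\phi)$. For a regular static solution, (15) gives $C=-4\pi T_H$ instead. This constant now varies from one solution of a fixed action to another. In (18), for instance, $T_H=1/4\pi m$ takes every positive value.

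## 5 Linear Stability

Consider any ghost-free action (1), and a solution with $\Phi$ and $\chi$ static and smooth at the horizon. Let the metric be asymptotically flat, with $Q/\lambda^2>0$ for $x\ge x_h$. Then $\chi'=P$. Since $Y$ is strictly convex and non-increasing, $P>0$ for $x\ge x_h$.

Because $e^\chi g$ is flat, we may write the perturbed exterior metric as $ds^2=e^{2\kappa z-\chi}(-dt^2+dz^2)$. With $\partial_\pm=\partial_z\pm\partial_t$, the field equations become

$$\chi_{zz}-\chi_{tt}=e^{2\kappa z-\chi}V,\qquad D_z\Phi_z-D_t\Phi_t=-e^{2\kappa z-\chi}\,{\rm grad}\,V,\tag{21a}$$

$$|\partial_\pm\Phi|^2=4\kappa\,\partial_\pm\chi-(\partial_\pm\chi)^2-2\,\partial_\pm^2\chi.\tag{21b}$$

Dot products and covariant derivatives refer to $G$, and we write $D=D_z$. On the background define

$$p=\chi_z=2\kappa-\lambda',\qquad E=\Phi_z,\qquad Z=E/p,\qquad F=|Z|^2=\frac{2Q}{(2\kappa-\lambda')^2}.\tag{22}$$

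The function $F$ depends only on the metric. Let $J$ be the linearisation of $\Phi\mapsto D\Phi_z+\lambda\,{\rm grad}\,V$ at fixed $\lambda$. It equals $D^2$ plus a symmetric matrix. Equation (21b) and the derivative of the scalar equation give

$$pF=4\kappa-p-2p_z/p,\qquad JE=(2\kappa-p)DE.\tag{23}$$

Write $\delta\chi=ps$ and $\delta\Phi=\xi+sE$, so that $\xi$ is gauge invariant. Using (23), the linearisation of (21a) is

$$p(s_{zz}-s_{tt})+2p_z(s_z+\kappa s)+DE\cdot\xi=0,$$

$$J\xi-\xi_{tt}+(s_{zz}-s_{tt})E+2(s_z+\kappa s)DE=0.$$

Given the first of these, the linearised constraints (21b) say that $\mu\equiv2p(s_z+\kappa s)+E\cdot\xi$ is constant. The trivial shift $\chi\to\chi+{\rm const}$, with a compensating shift of $z$, changes this constant. We may therefore set $\mu=0$. The system becomes

$$s_z+\kappa s=-\tfrac12Z\cdot\xi,\qquad s_{zz}-s_{tt}=-DZ\cdot\xi,\tag{24}$$

$$\xi_{tt}+H\xi=0,\qquad H=-J+\big[D(p\,Z\otimes Z)\big],\tag{25}$$

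where the bracket acts as a matrix.

Inserting $E=pZ$ in (23) gives

$$JZ=\Big(2\kappa-p-\frac{2p_z}{p}\Big)DZ+\frac{(2\kappa-p)p_z-p_{zz}}{p}\,Z .$$

The coefficient of $Z$ equals $Z\cdot DE$, as one sees by differentiating $|E|^2=4\kappa p-p^2-2p_z$. The bracket in (25) sends $Z$ to $pF\,DZ+(Z\cdot DE)Z$. Subtracting,

$$HZ=2\kappa\,DZ.\tag{26}$$

Every solution of (25) comes from a full perturbation. To see this, solve the first equation of (24) for $s$, and let $r=s_{zz}-s_{tt}+DZ\cdot\xi$. By (26),

$$r_z+\kappa r=\tfrac12Z\cdot(\xi_{tt}+H\xi)=0 .$$

So $r=e^{-\kappa z}r_0(t)$, and this is removed by adding a term $e^{-\kappa z}s_0(t)$ to $s$.

Stability is thus decided by $I[\xi]=\int\xi\cdot H\xi\,dz$ for compactly supported $\xi$. We call the solution *stable* if $I\ge0$; the Friedrichs extension of $H$ then has no growing mode. If $I$ takes a negative value, every self-adjoint extension has negative spectrum, and some perturbations grow exponentially [17].

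For $\xi=kZ$, with $k$ a scalar function, (26) and an integration by parts give

$$I[kZ]=\int\big(Fk_z^2+\kappa F_zk^2\big)dz.\tag{27}$$

This depends neither on the couplings nor on the number of scalars. For one scalar and $\kappa=0$ it reduces to Zhong's factorisation for kinks [5]. The second term is the effect of the horizon.

Suppose that $F$ has a finite limit at infinity. Let $k=1$ for $|z|\le\ell$, and let it fall linearly to zero at $|z|=2\ell$. As $\ell\to\infty$,

$$I[kZ]\to\kappa\big(F(\infty)-F(x_h)\big).\tag{28}$$

The solution is unstable if this is negative. Expanding (22) with the help of (14) gives $F(x_h)=\lambda'\lambda'''/\lambda''^2$. If $\lambda\to1$ and $\lambda',\lambda''\to0$, then $F(\infty)=1$.

For a result in the other direction, take the action (17) and assume that $F'>0$ for $x\ge x_h$. Let $Z_I$ be the derivative of $\Phi$ with respect to $m^I$ at fixed $\chi$. It has the form $\partial/\partial\psi^I+(\text{smooth})\,\partial/\partial\phi$.

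We first show that $HZ_I=0$. The variable $\zeta=\lambda e^\chi/\kappa^2$ is a smooth coordinate across the horizon, because $\zeta'=2e^\chi/\kappa$. Setting $e^{2\kappa_0z}=\kappa_0^2\zeta$ and rescaling $t$ puts every member in the gauge (21) with one common constant $\kappa_0$. Differentiation in $m^I$ at fixed $\zeta$ then gives a static perturbation with $\xi=Z_I$. By (15), $\delta\chi$ vanishes at the horizon, so $s$ is smooth there. Hence $\mu$ vanishes at the horizon, and so everywhere. Equation (25) now gives $HZ_I=0$.

The Wronskians $Z_I\cdot DZ_J-Z_J\cdot DZ_I$ are therefore constant. They vanish, because $D=\lambda D_x$ vanishes at the horizon. The remaining Wronskians $W_I=Z_I\cdot DZ-Z\cdot DZ_I$ obey $\partial_zW_I=-Z_I\cdot HZ$. Any $\xi$ can be written as $kZ+a^IZ_I$, and integration by parts gives

$$I[\xi]=\int\Big(\big|k_zZ+a^I_zZ_I\big|^2+2k\,W_Ia^I_z+\kappa F_zk^2\Big)dz.\tag{29}$$

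By (17a), the first term is at least $N\sum_I(a^I_z)^2$. So $I\ge0$ whenever

$$N\ge\frac{\sum_IW_I^2}{\kappa\lambda F'}.\tag{30}$$

The right side does not depend on $N$. Indeed $W_I=2Z_I\cdot DZ-(Z\cdot Z_I)_z$, and neither $G(Z,\cdot)$ nor $G(DE,\cdot)=-\lambda\,dV$ involves $N$. Since $W_I/\lambda$ is smooth, the right side is continuous on the closed set $x\ge x_h(m)$. A smooth positive $N$ satisfying (30) therefore exists.

**(E)** *If $F(x_h)>F(\infty)$, the black hole is unstable in every ghost-free action (1) that supports it with regular static fields. When $\lambda\to1$ and $\lambda',\lambda''\to0$, this condition reads $\lambda'\lambda'''>\lambda''^2$ at the horizon. If a family has $Q/\lambda^2>0$ on $\cal I$ and $F'>0$ for $x\ge x_h$, one ghost-free action (17) makes all its members stable.*

The Schwarzschild metric has $F=1+2m^2/(x+m)^2$. It is thus unstable in (18), and in every other ghost-free model with static fields. Example (3.3b) has $F=1+2c(1-c)y/(1+c+2cy)^2$ and is unstable for $0<c<1$. At $c=0$ we have $F=1$, and (27) shows that the one-scalar solution is stable.

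A stable two-parameter family is

$$\lambda=\frac{(1-y)\big(1+(1+2\nu)y\big)}{1+\nu y},\qquad y=e^{-Kx},\quad K>0,\quad0<\nu<2.\tag{31}$$

Here $\kappa=K$ and $P=K(2+\nu y)/(1+\nu y)$. By (14),

$$F=1+2\Big(\frac1P\Big)'=1-\frac{2\nu y}{(2+\nu y)^2}.$$

This is at least $\frac34$ for all real $x$, and $F'>0$ for $x\ge0$, so (E) applies.

## 6 $FRW$ Cosmology

Let $ds^2=-dt^2+a(t)^2dx^2$ with $x\in\mathbb R$, and put $h=\dot a/a$. In terms of the conformal time $\eta$, take $u=\eta-x$ and $v=\eta+x$. Equation (6) becomes

$$T_{uu}=\tfrac12a^2\dot h+j(u).\tag{32}$$

Each light ray passes through every value of $t$. The NEC therefore requires $a^2\dot h$ to be bounded below, even for inhomogeneous matter.

Conversely, suppose that a family $a(t,m)$ has such a bound, locally uniformly in $m$. Choose a smooth $\beta(m)$ with $\beta^2>-4a^2\dot h$ for all $t$. Set $\phi=t$, $\psi^I=m^I$, $\chi=-2\ln a+\beta\eta$, and

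$$V=\frac{2\ddot a}a,\qquad G_{\phi\phi}=4\dot h+\frac{\beta^2}{a^2},\qquad G_{\phi I}=\frac1a\int^ta\big(\tfrac12\partial_IG_{\phi\phi}+\partial_IV\big)dt,\tag{33}$$

with $G_{IJ}$ as in (17a). Then $\Theta_{uu}=\Theta_{vv}=a^2G_{\phi\phi}/8$, so (5) holds. The integral solves the spectator equations, and (4) gives the dilaton equation.

**(F)** *An $FRW$ metric is supported by matter obeying the NEC if and only if $a^2\dot h$ is bounded below. A family with a locally uniform bound is realised by one ghost-free action with $n+1$ homogeneous scalars.*

This settles the three two-dimensional universes of [6]. For $a=(1+t^2/A^2)^{1/2}$, the choice $\beta=2/A$ gives $G_{\phi\phi}=8A^2/(A^2+t^2)^2>0$, so one ghost-free action covers all $A>0$. For $a=1+t^2/2A^2$, we have $a^2\dot h=A^{-2}-t^2/2A^4$, which is unbounded below. For $a=ABt^{1/2}+At^{2/3}$, we have $a^2\dot h\sim-A^2B^2/2t$ as $t\to0$. The last two violate the NEC whatever matter is used.

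## 7 Conclusions

The two restrictions found by Chan and Mann are not intrinsic to the $R=T$ theory. With a general field-space metric, one action contains an entire prescribed family of spacetimes, and its fields are smooth across the horizons. The real restriction concerns ghosts. One always suffices, and an asymptotically flat black hole needs none precisely when $Q\ge0$. Such a black hole has a single horizon, and the function $F$ gives criteria for its stability and instability.

Some limits should be noted. For several horizons we have proved regularity on the ingoing strip, not on the maximal extension. Our field spaces are open sets and need not be complete. The obstruction in (C) assumes minimal coupling. The stability results are linear and concern the exterior, and the two criteria in (E) do not cover every $F$. Mass inflation, which was also raised in [6], remains to be studied for the solutions of section (3.1).
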